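\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}

\begin{document}

\begin{center}
{\bf Recurrence of periodic anomalous waves in the perturbed Ablowitz--Ladik lattice:\\
any number of unstable modes, error bounds, and long times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A small perturbation of the Ablowitz--Ladik (AL) lattice, of size $\nu$, has $O(1)$ effects on the recurrence of its periodic anomalous waves (AWs). Coppini and Santini described these effects by a formal asymptotic theory, for one unstable mode and for times $t\ll|\nu|^{-1/2}$. In this paper we construct the theory for any number of unstable modes, with proofs and error bounds, for all times $t\ll|\nu|^{-1}$. As long as no unstable gap closes accidentally, the solution follows an explicit multi-breather whose parameters obey a discrete recurrence. For linear loss or gain we compute this recurrence in elementary functions. For generic data and amplitudes we then prove that the gaps never close, that gain makes each mode reappear in the same position, and that loss shifts it by half of its own wavelength. We also obtain the asymptotic number of AWs of each mode, and we show that the time range cannot be enlarged.
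\end{abstract}

\section{Introduction}

The focusing Ablowitz--Ladik (AL) lattice \cite{AL} is an integrable discretization of the focusing nonlinear Schr\"odinger (NLS) equation. We study its periodic solutions in the presence of a small perturbation:
\begin{equation}\label{AL}
\dot u_n=i\left[(1+|u_n|^2)(u_{n+1}+u_{n-1})-2u_n\right]+\nu f_n(u),\qquad u_{n+N}=u_n .
\end{equation}
Here $\nu\in\RR$, and $f:\CC^N\to\CC^N$ is any $C^1$ map with $f(e^{i\theta}u)=e^{i\theta}f(u)$. The choice $f(u)=u$ gives linear loss ($\nu<0$) or gain ($\nu>0$).

For $\nu=0$ the equation reads $\dot u_n=i(1+|u_n|^2)\,\partial H/\partial\bar u_n$, with
\[
H=2\re\mathcal C-2P,\qquad \mathcal C=\sum_{n=1}^N\bar u_nu_{n+1},\qquad P=\sum_{n=1}^N\log(1+|u_n|^2).
\]
Its monodromy matrix is
\[
\mathcal T(\lambda)=L_N\cdots L_1,\qquad L_n=\begin{pmatrix}\lambda&u_n\\-\bar u_n&\lambda^{-1}\end{pmatrix},\qquad \det\mathcal T=e^P .
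\]
The function $P$, which generates the phase rotations, and the Laurent coefficients of $\tr\mathcal T$, one of which is $-\mathcal C$, are in involution (see \cite[\S2]{Suris}).

Let $a>0$, $r=\sqrt{1+a^2}$, $\mu_l=\pi l/N$ and $\kappa_l=2\mu_l$. The background $ae^{2ia^2t}$ is unstable with respect to the modes $\pm\kappa_j$, $1\le j<N/2$, such that $\tan\mu_j<a$ \cite{AA}. We call $M\ge1$ their number, and assume that no $\tan\mu_l$ equals $a$. For $1\le j\le M$ define $\phi_j\in(0,\pi/2)$ and the related constants by
\begin{equation}\label{par}
\begin{gathered}
a\cos\phi_j=r\sin\mu_j,\qquad \sigma_j=2a^2\sin2\phi_j,\qquad \lambda_j=r\cos\mu_j+a\sin\phi_j,\\
G_j=\frac{\sin\phi_j}{\cos\mu_j}<1,\qquad \gamma_j=\frac{2\sin^22\phi_j}{\cos\mu_j},\qquad
B_{jk}=\frac{\sin^2(\phi_j-\phi_k)}{\sin^2(\phi_j+\phi_k)}<1 .
\end{gathered}
\end{equation}

The nonlinear stage of the instability is described by the $M$-breather. For $\xi\in\CC^M$ put
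\[
\zeta_{\pm j}=(\lambda_je^{i\mu_j})^{\pm1},\qquad e_j=\overline{e_{-j}}=-G_j\bar\xi_je^{i\kappa_jn},\qquad b_{\pm j}=-e^{2i\phi_j},
\]
\begin{equation}\label{breather}
\cB_n(\xi)=a\,\frac{\tau(\{b_le_l\})}{\tau(\{e_l\})},\qquad
\tau(\{e_l\})=\sum_{S\subset\{\pm1,\dots,\pm M\}}\ \prod_{\substack{l,m\in S\\ l<m}}\left|\frac{\zeta_l-\zeta_m}{\zeta_l-\bar\zeta_m}\right|^2\prod_{l\in S}e_l .
\end{equation}
Then $e^{2ia^2t}\cB(\{e^{\sigma_jt}\xi_j\})$ solves the AL equation (see the Appendix). The case $M=2$, with the constant $B_{12}$, was found in \cite{CS1}. If only the argument $\xi_j=e^{\sigma_jt+i\kappa_jX}$ of $\cB$ is nonzero, one gets the Narita solution \cite{Narita} without its factor $e^{2ia^2t}$:
\begin{equation}\label{narita}
\cN_j(t;X)_n=ae^{2i\phi_j}\,\frac{\cosh(\sigma_jt+2i\phi_j)+G_j\cos\kappa_j(n-X)}{\cosh\sigma_jt-G_j\cos\kappa_j(n-X)} .
\end{equation}

The Cauchy problem of the anomalous waves (AWs) has the initial condition
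\begin{equation}\label{cauchy}
u_n(0)=a\Big(1+\eps\sum_{l\not\equiv0 \bmod N}c_le^{i\kappa_ln}\Big),\qquad 0<\eps\ll1,
\end{equation}
where the mean of the disturbance has been absorbed into $a$. The relevant combinations of the data are
\begin{equation}\label{ab}
\alpha_j=e^{-i\phi_j}\bar c_j-e^{i\phi_j}c_{-j},\qquad \beta_j=e^{i\phi_j}\bar c_{-j}-e^{-i\phi_j}c_j .
\end{equation}

For unperturbed NLS, Grinevich and Santini solved this problem to leading order by the finite gap method, for one unstable mode \cite{GS1} and for finitely many \cite{GS2}. The solution is a Fermi--Pasta--Ulam--Tsingou (FPUT) recurrence of breathers. The unperturbed AL lattice was treated by matched asymptotics in \cite{CS1}, for one mode and for special two-mode data.

Coppini, Grinevich and Santini \cite{CGS} then found the mechanism by which a small loss or gain alters the NLS recurrence. Each AW changes the square of the unstable spectral gap by $O(\nu)$, and the gap determines when and where the next AW appears. Coppini and Santini carried this idea over to \eqref{AL} in \cite{CS2}, which is the starting point of the present work, and recently to multidimensional NLS equations \cite{CS3}. The main result of \cite{CS2} is a recurrence for $M=1$, valid for $a^2|\nu|t^2\ll1$. It is derived formally and agrees very well with numerical experiments. The change of the gap is left there as an integral, whose positivity is stated without proof.

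This leaves three problems, which to our knowledge are open.\\
i) To prove the recurrence, with a bound on the error.\\
ii) To extend it to several interacting unstable modes.\\
iii) To follow it up to the time scale $1/|\nu|$ of the perturbation.

We address them for $|\nu|\ll\eps$. This range contains the critical regime $\nu\sim\eps^2$ and the numerical experiments of \cite{CS2}. Main result~1 gives the recurrence for every $M$ and $f$, for $|\nu|t\ll1$, under a lower bound on the gaps. Main result~2 proves that bound for loss and gain, generically, and determines the asymptotic states.

The proofs combine the mechanism of \cite{CGS,CS2} with known geometric ideas. The focus--focus nature of the unstable plane wave is known for NLS \cite{Zung,KT}. Gluing a local normal form along a singular fibre is the construction behind V\~u Ng\d{o}c's invariants \cite{VN}. The resulting recurrence is a separatrix map \cite{Treschev}, whose Melnikov integrals come from $\tr\mathcal T$ as in \cite{LM}.

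In \S2 we pass from the main spectrum to coordinates that linearize the AL flow near the whole family of breathers. In \S3 we derive the perturbed recurrence and apply it to loss, gain and Hamiltonian perturbations. The Appendix verifies \eqref{breather}.

\section{The main spectrum and the normal form of the perturbed background}

\subsection{The double points of the background}

For $1\le l\le N/2$, let $\lambda=\lambda(P)$ be a root of $\lambda+\lambda^{-1}=2e^{P/2N}\cos\mu_l$. It is a double point of the background having the given value of $P$. We associate with it the constant of motion
\begin{equation}\label{F}
F=(-1)^le^{-P/2}\tr\mathcal T(\lambda(P))-2 .
\end{equation}
For $l=N/2$ we keep only $\lambda=i$, so there are $N-1$ functions $F$, and they commute. Since $\overline{\tr\mathcal T(1/\bar\lambda)}=\tr\mathcal T(\lambda)$, the two real roots with $l=j\le M$ give conjugate functions $F_j,\bar F_j$, where $F_j$ corresponds to $\lambda_j>1$. The other $N-1-2M$ roots lie on the unit circle and give real functions.

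We compute the quadratic part of $F$ on the level $P=P_0:=N\log r^2$. Write $u_n=a(1+v_n)$, $v_n=\sum\hat v_le^{i\kappa_ln}$, and fix the phase by $\im\hat v_0=0$. On this level $\hat v_0=O(v^2)$, so the $\hat v_l$, $l\not\equiv 0$, are coordinates on the reduced phase space. Define $\phi$ by $a\cos\phi=r\sin\mu_l$ and $2a\sin\phi=\lambda-\lambda^{-1}$. It is real for unstable modes and imaginary for stable ones, and $\sin2\phi\ne0$.

The background matrix $L$ has eigenvalues $re^{\pm i\mu_l}$, right eigenvectors $(1,g_\pm)^T$ and left eigenvectors $(1,-g_\pm)$, where $g_\pm=\pm ie^{\pm i\phi}$. Hence $L^N=(-1)^lr^NI$, and
\[
Y:=(-1)^lr^{-N}\mathcal T-I=\sum_nL^{-n}\begin{pmatrix}0&av_n\\-a\bar v_n&0\end{pmatrix}L^{n-1}+O(v^2).
\]
In the eigenbasis the diagonal entries of $Y$ are $O(v^2)$, and the other two are
\[
Y_{\pm\mp}=\frac{ae^{\pm i\mu_l}}{r(1-g_\pm^2)}\sum_ne^{\mp i\kappa_ln}(g_\mp v_n+g_\pm\bar v_n)+O(v^2).
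\]
From $\det(I+Y)=1$ we get $F=\tr Y=-\det Y$, and therefore
\begin{equation}\label{hess}
\begin{gathered}
F=\Big(\frac{Na}{2r\cos\phi}\Big)^2\alpha\beta+O(v^3),\\
\alpha=e^{-i\phi}\overline{\hat v_l}-e^{i\phi}\hat v_{-l},\qquad \beta=e^{i\phi}\overline{\hat v_{-l}}-e^{-i\phi}\hat v_l .
\end{gathered}
\end{equation}
For an unstable mode, $\alpha\beta$ is proportional to the squared gap computed in \cite{CS2}.

Exchanging the two roots changes the sign of $\phi$. As $\sin2\phi\neq0$, the $2(N-1)$ forms $\alpha,\beta$ are a basis of the complexified cotangent space of the reduced space. The products $\alpha\beta$ commute. Expanding $\{\alpha\beta,\alpha'\beta'\}=0$ shows that forms belonging to different double points commute, so that $\{\alpha,\beta\}\ne0$ for each pair. Thus the Hessians span a Cartan subalgebra, whose joint eigenvectors are the forms $\alpha,\beta$. For a stable mode $\beta=-\bar\alpha$, while for an unstable one $\alpha,\bar\alpha,\beta,\bar\beta$ are independent. The background is therefore a nondegenerate fixed point of the reduced system, with $M$ focus--focus blocks and $N-1-2M$ elliptic blocks. The same holds for all nearby amplitudes.

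\subsection{Normal coordinates}

We use the following theorem.

\medskip\noindent
\textbf{Proposition} (\cite{Vey}; with parameters, \cite[Theorem 2.1]{MZ}). \textit{Let an analytic integrable system, depending analytically on a parameter, have a fixed point at which the Hessians of its integrals span a Cartan subalgebra. Then near that point there are analytic symplectic coordinates, depending analytically on the parameter, in which the integrals are functions of the standard quadratic integrals of the blocks.}

\medskip
We apply it to the reduced system, with parameter $p=P-P_0$. We obtain phase invariant coordinates $x_j,y_j\in\CC$ for the unstable modes and $z_l\in\CC$ for the stable ones. The quadratic integrals are $q_j=x_jy_j$ and $|z_l|^2$.

To first order these coordinates are joint eigenvectors of the Cartan subalgebra. After relabelling, conjugating and rescaling them by constants, we may thus assume that $x_j=i\alpha/\gamma_j$ and $y_j=-i\beta/\gamma_j$ to first order at $p=0$. Equivalently, to first order,
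\begin{equation}\label{lin}
\hat v_j=\frac{\sin2\phi_j}{\cos\mu_j}\big(e^{i\phi_j}\bar x_j+e^{-i\phi_j}y_j\big),\qquad
\hat v_{-j}=\frac{\sin2\phi_j}{\cos\mu_j}\big(e^{i\phi_j}x_j+e^{-i\phi_j}\bar y_j\big).
\end{equation}

It remains to choose the phase. Let $\theta_0=\arg\sum u_n$. Subtract from the symplectic form both $dp\wedge d\theta_0$ and the reduced form, which has constant coefficients. The remainder is closed, phase invariant, annihilated by $\partial_{\theta_0}$, and zero on the levels of $p$. So it equals $dp\wedge dS$, with $S$ phase invariant and zero on the backgrounds. We set $\theta=\theta_0+S$, and write
\[
w=(\theta,p,x,y,z),\qquad J=(p,\{q_j\},\{|z_l|^2\}),\qquad u=\Psi(w).
\]
The real linear combinations of the real components of $J$ generate the transformations
\begin{equation}\label{action}
\theta\to\theta+\vartheta,\qquad (x_j,y_j)\to(s_jx_j,\,y_j/s_j),\ \ s_j\in\CC^*,\qquad z_l\to e^{i\vartheta_l}z_l .
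\end{equation}

By \eqref{hess}, $J\mapsto(P,F)$ is locally invertible. Hence $J$ extends, as a function of $(P,F)$, to the whole set where $P-P_0$ and the $F$'s are small. Its flows commute, and they are complete because the levels of $P$ are compact.

This allows us to extend $\Psi$ to the domain $\{|J|<\delta_0\}$, with $\delta_0$ small, $|\cdot|$ the maximum norm, and no bound on $x_j$ or $y_j$ separately. Given $w$, we move it into the polydisc $|x_j|,|y_j|<\sqrt{\delta_0}$ by positive scalings $s_j$, apply $\Psi$, and undo the scalings by the corresponding flows on $\CC^N$. The admissible $s_j$ form a connected set, so the result does not depend on their choice.

The extended $\Psi$ is an analytic local symplectomorphism. It preserves $J$ and intertwines \eqref{action} with the flows of $J$. Since $H$ commutes with $J$, it is an analytic function of $J$, and the AL flow lifts to
\begin{equation}\label{flow}
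\dot\theta=\omega(J),\qquad \dot x_j=\Lambda_j(J)x_j,\qquad \dot y_j=-\Lambda_j(J)y_j,\qquad \dot z_l=i\Omega_l(J)z_l,
\end{equation}
with $\omega,\Omega_l$ real.

We shall also need the constant of motion
\[
E=\mathcal C-N(e^{P/N}-1).
\]
It vanishes on all backgrounds, and hence on all breathers. On $P=P_0$ one has
\[
\sum(2\re v_n+|v_n|^2)=\frac{2a^2}{r^2}\sum(\re v_n)^2+O(v^3),
\]
and so
\[
E=a^2\sum_n\Big[\bar v_n(v_{n+1}-v_n)+\frac{2a^2}{r^2}(\re v_n)^2\Big]+O(v^3).
\]
Substituting \eqref{lin}, and using that $E$ is a function of $J$, we find
\begin{equation}\label{E}
\begin{gathered}
E=\sum_j\big(\Gamma_j\re q_j+i\,\Gamma_j'\im q_j\big)+O(|z|^2+|J|^2),\\
\Gamma_j=16Na^2\sin^22\phi_j\sin^2\phi_j\tan^2\mu_j,\qquad \Gamma_j'=\Gamma_j\cot\mu_j\cot\phi_j .
\end{gathered}
\end{equation}

\subsection{The passage of an anomalous wave}

We first identify the breathers in these coordinates:
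\begin{equation}\label{ident}
\Psi(\theta,0,x,0,0)=e^{i\theta}\cB(x).
\end{equation}
Consider the coordinates of $\cB(\xi)$ for small $\xi$ and for amplitudes $a'$ near $a$. They are real analytic in $(\xi,a')$. The breather tends to the background as $t\to-\infty$, so $J=(p,0,0)$. At $a'=a$, expanding \eqref{breather} gives \eqref{lin} with $x=\xi$ and $y=0$. Comparing \eqref{flow} with the evolution of the breather, we get $\omega(p,0,0)=2a'^2$ and $\Lambda_k(p,0,0)=\sigma_k(a')$. Letting $t\to-\infty$ we then get $\theta=0$, $y=0$ and $z=0$.

Moreover, $x_k(\{e^{\sigma_jt}\xi_j\})=e^{\sigma_kt}x_k(\xi)$. A monomial of degree $n_j$ in $(\xi_j,\bar\xi_j)$ can thus occur in $x_k$ only if $\sum n_j\sigma_j=\sigma_k$. The functions
\begin{equation}\label{sig}
\sigma_j=4r\sin\mu_j\sqrt{r^2\cos^2\mu_j-1}
\end{equation}
of $r$ have distinct branch points, so they are linearly independent. The coefficient of a nonlinear monomial therefore vanishes except at isolated values of $a'$, and by continuity it vanishes identically. This proves \eqref{ident} for small $x$, and then for all $x$ by analyticity. In particular, any zero of the denominator in \eqref{breather} is removable.

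The Narita solution is also real analytic in $1/\xi_j$ at $\xi_j=\infty$. There it equals $ae^{4i\phi_j}$, and its first order part is \eqref{lin} with $x_j=0$, $y_j=1/\xi_j$. The same argument shows that it is the image under $\Psi$ of the point with $\theta=4\phi_j$, $y_j=1/\xi_j$ and all other coordinates zero.

Hence the point $w_*$ with $x_j=1$, and the point $w_*'$ with $\theta=4\phi_j$ and $y_j=1$ (all other coordinates being zero), have the same image. So $\cG_j=\Psi^{-1}\circ\Psi$ is an analytic diffeomorphism from a neighbourhood of $w_*$ to one of $w_*'$. It preserves $J$ and commutes with the generators of \eqref{action}.

Use $(\theta,p,x_j,q_j)$ and $(x_k,y_k,z_l)$, $k\ne j$, as coordinates near $w_*$, and denote the image by primes. The functions $\theta'-\theta$ and $x_jy_j'$ are invariant under \eqref{action}, while $x_k',y_k',z_l'$ transform like $x_k,y_k,z_l$. Inspecting their Taylor series, we conclude that
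\begin{equation}\label{glue}
\cG_j:\quad
\begin{aligned}
&\theta'=\theta+\Theta_j(J),&&y_j'=\omega_j(J)/x_j,&&x_j'=q_jx_j/\omega_j(J),\\
&x_k'=\omega_{jk}(J)x_k,&&y_k'=y_k/\omega_{jk}(J),&&z_l'=e^{i\Theta_{jl}(J)}z_l,
\end{aligned}
\end{equation}
with analytic coefficients. After reducing $\delta_0$, this formula defines $\cG_j$ on the connected set $\{x_j\ne0,\ |J|<\delta_0\}$. The identity $\Psi\circ\cG_j=\Psi$ holds on all of it by analyticity. Finally,
\begin{equation}\label{glue0}
\Theta_j(0)=4\phi_j,\qquad \omega_j(0)=1,\qquad \omega_{jk}(0)=B_{jk}.
\end{equation}
The first two values come from $w_*'$. For the third, take $p=y=z=0$ and $x_k$ small, let $x_j\to\infty$ in $\Psi\circ\cG_j=\Psi$, and compare with the limit \eqref{limit} of the Appendix.

\section{FPUT recurrence of AWs for the perturbed AL equation}

We assume $\alpha_j\ne0$ for all $j\le M$, fix a constant $c_*>0$, and work in the range
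\begin{equation}\label{range}
\eps\le\eta,\qquad |\nu|\le\eta\eps,\qquad 0\le|\nu|t\le\eta,
\end{equation}
with $\eta$ sufficiently small. The positive constants $c,C$ and those implied by $O(\cdot)$ may depend on $N,a,f,c_l,c_*$. They do not depend on $\eps,\nu,t,\eta$ or on the number of AWs. We put
\[
\rho(t)=\eps^2+|\nu|(1+t),\qquad h_m=\sqrt{\eps^2+m|\nu|}.
\]

\medskip\noindent\textit{The lifted motion.}
The components of $J$ are constants of motion for $\nu=0$, so $\dot J=O(\nu)$ and $|J|\le C\rho$. We write $u(t)=\Psi(w(t))$. By \eqref{lin}, at $t=0$ we have $p=O(\eps^2)$, $\theta,y,z=O(\eps)$, and
\begin{equation}\label{init}
x_j=\xi_j^0+O(\eps^2),\qquad \xi_j^0:=\frac{i\eps\alpha_j}{\gamma_j},\qquad
q_j^0:=q_j(0)=\frac{\eps^2\alpha_j\beta_j}{\gamma_j^2}+O(\eps^3).
\end{equation}

Whenever $|x_j|$ reaches $1$ we replace $w$ by $\cG_jw$, which leaves $u$ unchanged. We call this an \emph{appearance} of mode $j$. In case of a tie we take the smallest $j$; since $|\omega_{jk}|<1$, the other $|x_k|$ then drop below $1$. As long as $w$ lies in the compact set $\{|J|\le\delta_0/2,\ |x_j|\le1,\ |y_j|\le R\}$,
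\begin{equation}\label{lift}
\begin{gathered}
\dot x_j=\Lambda_jx_j+\nu U_j,\qquad \dot y_j=-\Lambda_jy_j+\nu V_j,\qquad \Lambda_j=\sigma_j+O(\rho),\\
\dot\theta=2a^2+O(\rho),\qquad |z|\le C(\eps+|\nu|t),
\end{gathered}
\end{equation}
where $U_j,V_j$ are bounded Lipschitz functions of $w$.

Just after an appearance of mode $j$ we have $|x_j|\le C\rho$ and $|y_j|\le2$, and the appearances of other modes do not increase $|x_j|$. So the appearances of one mode are separated from each other, and from $t=0$, by at least $\ell_0=c\log(1/\eta)$. An interval of length $\ell$ thus contains at most $M(1+\ell/\ell_0)$ appearances. Each of them changes the moduli of the variables of the other modes by a factor between $1/\bar B$ and $\bar B$, where $\bar B=2/\min_{j\neq k}B_{jk}$ ($\bar B=1$ if $M=1$).

For $\ell_0$ large, Duhamel's formula now gives the following. If mode $j$ does not appear between $t$ and $t'>t$, then
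\begin{equation}\label{duh}
\begin{aligned}
|y_j(t')|&\le\bar B^Me^{-c(t'-t)}|y_j(t)|+C|\nu|,\\
|x_j(t)|&\le\bar B^Me^{-c(t'-t)}|x_j(t')|+C|\nu| .
\end{aligned}
\end{equation}
With $R=3\bar B^M$, it follows that $w$ never leaves the compact set. These bounds hold equally for $|\nu|t\le2\eta$, so the right end of \eqref{range} causes no difficulty below.

\medskip\noindent\textit{The cycles.}
Let $T_j^m$ be the time of the $m$th appearance of mode $j$, and define its position $X_j^m$ by $x_j=e^{i\kappa_jX_j^m}$ just before it. Let $t_j^0=0$, let $t_j^m$ be the first time after $T_j^m$ at which $|y_j|=h_m$, and put $q_j^m=q_j(t_j^m)$.

The interval $[t_j^{m-1},t_j^m)$ is the $m$th \emph{cycle} of mode $j$. We call $x_j$ \emph{active} and $y_j$ \emph{passive} in the part of the cycle before $T_j^m$, and exchange these roles after it. Let $m_j(t)$ be the number of cycles of mode $j$ completed at time $t$, and set
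\begin{equation}\label{delta}
\delta(t)=\frac{|\nu|}{\eps}+\Big[\eps^2+|\nu|\Big(1+\sum_jm_j(t)\Big)\Big]^{1/2}.
\end{equation}
Since $m_j(t)\le t$, we have $\delta\le C\sqrt\eta$. In estimates for a whole cycle, $\delta$ is evaluated at its end.

We proceed as long as the cycles already completed satisfy the \emph{gap condition}
\begin{equation}\label{gap}
|q_j^m|\ge c_*h_m^2,\qquad m\ge1 .
\end{equation}
Then the $m$th cycle starts with $|x_j|\ge ch_{m-1}\gg|\nu|$ and $|y_j|\le Ch_{m-1}$. By \eqref{duh}, the active variable satisfies
\begin{equation}\label{active}
\begin{aligned}
ch_{m-1}e^{c(t-t_j^{m-1})}&\le|x_j(t)|\le Ce^{-c(T_j^m-t)}&&\text{before }T_j^m,\\
ch_me^{c(t_j^m-t)}&\le|y_j(t)|\le Ce^{-c(t-T_j^m)}&&\text{after }T_j^m .
\end{aligned}
\end{equation}

We have $h_1^2\le2\eps$, and $h_m^2\le2h_{m-1}^2$ for $m\ge2$. So the cycle lasts at most $C\log(1/h_m)$. Also $h_l^2\ge(l/m)h_m^2$ for $l\le m$, whence
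\begin{equation}\label{sum}
\sum_{l=1}^m\log h_l^{-2}=m\big(\log h_m^{-2}+O(1)\big).
\end{equation}
Together with $m\le1+t$, this shows that throughout the $m$th cycle
\begin{equation}\label{rho}
h_m^2\le\rho(t)\le Ch_m^2\log(1/h_m).
\end{equation}
In particular, after $T_j^m$ we have $|x_j|=|q_j|/|y_j|\le C\rho/h_m\ll1$. A second appearance therefore cannot occur before $|y_j|$ reaches $h_m$, and the cycle is well defined.

The gap variable obeys
\begin{equation}\label{qdot}
\dot q_j=\nu k_j,\qquad k_j=dq_j[f]=x_jV_j+y_jU_j .
\end{equation}
The integral of the modulus of the active variable over a cycle is $O(1)$, by \eqref{active}. Before $T_j^m$, \eqref{duh} bounds both the supremum and the integral of the passive modulus by $Ch_m$. After $T_j^m$, the passive modulus has integral at most $C\rho/h_m\le1$.

Hence $q_j$ changes by $O(\nu)$ in each cycle, and $|q_j|\le Ch_m^2$ during the $m$th one. Inserting this in $|x_j|=|q_j|/|y_j|$, we obtain over the whole cycle
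\begin{equation}\label{passive}
\sup|\text{passive variable}|+\int|\text{passive variable}|\,dt\le Ch_m .
\end{equation}

\medskip\noindent\textit{The wave.}
Let $w^0$ be obtained from $w$ by setting $p$, $z$ and all passive variables to zero. Then $|w-w^0|\le C\delta$. Let $\mathcal S$ be the set of modes for which $y_j$ is active, and put $\hat x_j=1/y_j$ for $j\in\mathcal S$ and $\hat x_j=x_j$ otherwise. Applying $\cG_j^{-1}$ to $w^0$ for each $j\in\mathcal S$, and using \eqref{ident} and \eqref{glue0}, we get
\[
\Psi(w^0)=e^{i\Theta}\cB(\xi),\qquad \Theta=\theta-4\sum_{k\in\mathcal S}\phi_k,\qquad
\xi_j=\hat x_j\prod_{k\in\mathcal S,\,k\ne j}B_{jk}^{-1}.
\]

At an appearance, $\Theta$ and $\log\xi_j$ jump only by $O(\rho)$. At the end $t_j^m$ of a cycle, $\xi_j$ is multiplied by $q_j^m$, every other $\xi_k$ is multiplied by $B_{jk}$, and $\Theta$ increases by $4\phi_j$. Between these events, \eqref{lift} gives
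\[
\frac{d}{dt}\log\hat x_j=\sigma_j+O(\rho)+O\Big(\frac{|\nu|}{|\text{active variable}|}\Big).
\]
By \eqref{active} and \eqref{rho}, the errors accumulated in one cycle of mode $j$, including the $O(\rho)$ jumps, add up to
\[
O\big(h_m^2\log^2h_m+|\nu|/h_{m-1}\big)=O(\delta).
\]
The same bound holds for $\Theta$. This proves parts (a) and (b) of Main result~1 below; for (b) one follows $\hat x_j$ from one appearance to the next.

\medskip\noindent\textit{The variation of the gap.}
By \eqref{qdot},
\[
|k_j(w)-k_j(w^0)|\le C\delta\,|\text{active variable}|+C\,|\text{passive variable}|,
\]
and the integral of this over a cycle is $O(\delta)$. On $J=0$, formula \eqref{hess} identifies $dq_j$ with a multiple of $dF_j$. So, on the breathers, $k_j$ is the explicit phase invariant function
\begin{equation}\label{k}
k_j(u)=\Big(\frac{2r\cos\phi_j}{Na\gamma_j}\Big)^2dF_j(u)[f(u)] .
\end{equation}
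This proves part (c).

Call the appearance at $T_j^m$ \emph{$D$-isolated} if no other mode appears within time $D$ of it. In estimating the error we may assume $D\le C\log(1/\delta)$. For $t$ in the cycle with $|t-T_j^m|\le D/2$, \eqref{duh} gives $|x_k|+|y_k|\le C(\delta+e^{-cD})$ for $k\ne j$, while
\[
\hat x_j=e^{\sigma_j(t-T_j^m)+i\kappa_jX_j^m}(1+O(\delta)).
\]
On this window $u$ is therefore a Narita solution up to $O(\delta+e^{-cD})$. The values of $k_j$ on the two differ by at most
\[
Ce^{-c|t-T_j^m|}(\delta+e^{-cD})+C\,|\text{passive variable}|.
\]
At each end of the window the active variable is $O(\delta+e^{-cD})$. By \eqref{active} and \eqref{passive}, so are the remaining parts of both time integrals. Thus the gap changes by $\nu K_j(X_j^m)$ up to $O(|\nu|(\delta+e^{-cD}))$, where $K_j(X)=\int_\RR k_j(\cN_j(t;X))\,dt$.

This last integral can be computed without the Lax pair. On $\cN_j$ we have $dq_k=0$ for $k\ne j$ and $d|z_l|^2=0$. So \eqref{E} gives
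\begin{equation}\label{K}
\begin{gathered}
K_j=\frac{\re\mathcal M_j}{\Gamma_j}+i\,\frac{\im\mathcal M_j}{\Gamma_j'},\\
\mathcal M_j(X)=\int_\RR\sum_{n=1}^N\Big[\bar f_nu_{n+1}+\bar u_nf_{n+1}-\frac{2r^2\re(\bar u_nf_n)}{1+|u_n|^2}\Big]_{u=\cN_j(t;X)}dt,
\end{gathered}
\end{equation}
the integrand being $dE[f]$. We have proved the following statement.

\medskip\noindent
\textbf{Main result 1.} \textit{Consider the Cauchy problem \eqref{AL}, \eqref{cauchy} with $M\ge1$ unstable modes and all $\alpha_j\ne0$. For every $c_*>0$ there are $\eta,c>0$ such that the following holds in the range \eqref{range}, as long as the cycles previously completed satisfy \eqref{gap}. Here $\delta$ is given by \eqref{delta}, and $\xi_j^0,q_j^0$ by \eqref{init}.}

\textit{(a) The solution is $u(t)=e^{i\Theta(t)}\cB(\xi(t))+O(\delta)$, with}
\[
\begin{gathered}
\xi_j(t)=\xi_j^0\,e^{\sigma_jt+d_j(t)}\prod_{m=1}^{m_j(t)}q_j^m\prod_{k\ne j}B_{jk}^{m_k(t)},\\
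\Theta(t)=2a^2t+4\sum_km_k(t)\phi_k+d_0(t).
\end{gathered}
\]
\textit{The corrections $d_j,d_0$ are $O(\eps)$ at $t=0$, and vary by $O(\delta)$ in each cycle of mode $j$.}

\textit{(b) If mode $k$ appears $n_k$ times between the appearances $m$ and $m+1$ of mode $j$, then}
\begin{equation}\label{rec}
\begin{aligned}
\sigma_j(T_j^{m+1}-T_j^m)&=\log\frac1{|q_j^m|}+\sum_{k\ne j}n_k\log\frac1{B_{jk}}+O(\delta),\\
\kappa_j(X_j^{m+1}-X_j^m)&=\arg q_j^m+O(\delta)\pmod{2\pi}.
\end{aligned}
\end{equation}
\textit{The first appearance obeys the same formulas, with $T_j^0=X_j^0=0$ and with $\xi_j^0$ in place of $q_j^0$.}

\textit{(c) In every cycle, whether or not other AWs overlap with its own,}
\[
q_j^m=q_j^{m-1}+\nu\int_{t_j^{m-1}}^{t_j^m}k_j(\cB(\xi(t)))\,dt+O(|\nu|\delta)=q_j^{m-1}+O(\nu),
\]
\textit{with $k_j$ given by \eqref{k}.}

\textit{(d) If the appearance is $D$-isolated, then, with $K_j$ given by \eqref{K},}
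\[
q_j^m=q_j^{m-1}+\nu K_j(X_j^m)+O\big(|\nu|(\delta+e^{-cD})\big).
\]
\textit{For $M=1$ the term $e^{-cD}$ is absent.}

\medskip
Each AW of mode $k$ thus delays mode $j$ by $\sigma_j^{-1}\log(1/B_{jk})$ and does not shift its position. The errors $O(\delta)$ refer to one cycle. Over a bounded number of cycles with $\nu=O(\eps^2)$ they add up to $O(\eps)$. Over very long times the corrections $d_j,d_0$ need not stay small, and the description holds cycle by cycle.

\subsection{Linear loss or gain}

Let $f(u)=u$ and $\nu\neq0$. Differentiating $E$ along \eqref{AL} gives the exact balance law
\begin{equation}\label{balance}
\dot E=2\nu(E+W),\qquad W=\sum_{n=1}^N\Big(\frac{e^{P/N}}{1+|u_n|^2}-1\Big).
\end{equation}
The $N$ fractions have product $1$. By the inequality of arithmetic and geometric means $W\ge0$, with equality only if $|u_n|$ does not depend on $n$.

On $\cN_j$ we have $E=0$. Put $g_n=G_j\cos\kappa_j(n-X)$. Equation \eqref{bil1} of the Appendix gives
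\[
\frac{r^2}{1+|u_n|^2}=\frac{(\cosh\sigma_jt-g_n)^2}{(\cosh\sigma_jt-g_{n+1})(\cosh\sigma_jt-g_{n-1})}.
\]
If this were $1$ for all $n$, the positive periodic sequence $\cosh\sigma_jt-g_n$ would be geometric, hence constant. That is impossible for $0<\kappa_j<\pi$. So $K_j=2\Gamma_j^{-1}\int W\,dt$ is real and positive. Being continuous and periodic in $X$, it has a positive minimum.

We expand in partial fractions with respect to $\cosh\sigma_jt$ and use
\[
\int_\RR\frac{dt}{\cosh t-g}=2\Phi(g),\qquad \Phi(g)=\frac{\arccos(-g)}{\sqrt{1-g^2}} .
\]
The result is the elementary formula
\begin{equation}\label{closed}
K_j(X)=\frac4{\sigma_j\Gamma_j}\sum_{n=1}^N\frac{(g_{n+1}-g_n)^2\Phi(g_{n+1})-(g_n-g_{n-1})^2\Phi(g_{n-1})}{g_{n+1}-g_{n-1}}>0,
\end{equation}
in which terms with $g_{n+1}=g_{n-1}$ are understood as limits.

Assume now that $\im(\alpha_j\beta_j)\ne0$ for all $j$, and define
\begin{equation}\label{Q}
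Q_j^m=\frac{\eps^2\alpha_j\beta_j}{\gamma_j^2}+\nu\sum_{l=1}^mK_j(X_j^l).
\end{equation}
The second term is real and has modulus at least $cm|\nu|$, while the first has a fixed nonreal direction. Hence $|Q_j^m|\ge2c_*h_m^2$, for a constant $c_*>0$ that depends only on $N$, $a$ and the $c_l$. We use this $c_*$ in \eqref{gap}.

If $M=1$, part (d) gives $q_1^m=Q_1^m+O(h_m^2\delta)$ as long as the earlier cycles satisfy \eqref{gap}. So \eqref{gap} holds for all $m$ by induction.

If $M>1$, we must show that overlapping AWs are rare. Fix $s\in(1,2]$ and $A>1$, and assume
\begin{equation}\label{NR}
\begin{gathered}
A^{-1}\eps^s\le\eps^2+|\nu|\le A\eps^s,\\
\sigma_j/\sigma_k\notin\mathbb Q,\qquad (1+ms)\sigma_k\ne(1+m's)\sigma_j\qquad(j\ne k;\ m,m'=0,1,\dots).
\end{gathered}
\end{equation}
By \eqref{sig}, the irrationality condition excludes only countably many amplitudes $a$. The last condition then excludes countably many $s$. It holds automatically for $s=2$, a case that covers all $\nu=O(\eps^2)$.

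Fix a large integer $n_*$ and a large $D$, and let $o(1)$ denote quantities that tend to zero with $\eta$. As long as \eqref{gap} holds, $|q_j^m|$ is comparable to $h_m^2$. In \eqref{rec} we have $n_k\le1+(T_j^{m+1}-T_j^m)/\ell_0$. Therefore
\begin{equation}\label{period}
\begin{gathered}
\sigma_jT_j^1=(1+o(1))\log\eps^{-1},\\
\sigma_j(T_j^{m+1}-T_j^m)=(1+o(1))\log h_m^{-2}=(1+o(1))\log\rho^{-1},
\end{gathered}
\end{equation}
where, by \eqref{rho}, $\rho$ may be evaluated anywhere in the two cycles involved. Two facts follow for small $\eta$.

First, for bounded $m$ we have $\sigma_jT_j^m=(1+(m-1)s+o(1))\log\eps^{-1}$. By \eqref{NR}, the first $n_*$ appearances of every mode are $D$-isolated.

Second, $\log\rho^{-1}$ is constant, up to a factor $1+o(1)$, over any $n_*$ consecutive appearances of mode $j$. Suppose that two of them, with indices $m<m'$, lie within time $D$ of appearances $l,l'$ of the same mode $k\ne j$. Then \eqref{period} gives
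\[
(m'-m)\,\sigma_k/\sigma_j=l'-l+o(1).
\]
This is impossible, because $0<m'-m<n_*$ and $\sigma_k/\sigma_j$ is irrational. So at most $M-1$ of these $n_*$ appearances fail to be $D$-isolated.

Consequently at most $(M-1)m/n_*$ of the first $m$ appearances are not $D$-isolated. We use the bound $O(\nu)$ of part (c) for those, and part (d) for the others:
\[
|q_j^m-Q_j^m|\le C\eps^3+Cm|\nu|\big(n_*^{-1}+e^{-cD}+\delta\big).
\]
The constants do not depend on $n_*$ or $D$. Choosing first $n_*$ and $D$ large, and then $\eta$ small, we make the right side an arbitrarily small multiple of $h_m^2$. Since $|Q_j^m|\ge2c_*h_m^2$, the new cycle satisfies \eqref{gap}. Induction over the successive ends of cycles proves \eqref{gap} throughout \eqref{range}, and
\begin{equation}\label{qQ}
q_j^m=Q_j^m(1+o(1)),\qquad\text{uniformly in }m .
\end{equation}

When $m|\nu|\gg\eps^2$, the real term in \eqref{Q} dominates, and $\arg q_j^m$ tends to $0$ or $\pi$ according to the sign of $\nu$. Summing \eqref{period} with the help of \eqref{sum} gives $\sigma_jT_j^m\sim m\log\rho^{-1}$ for large $m$. Both conclusions hold for every $M\ge1$.

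Finally we look beyond the range \eqref{range}. Fix a small $\eta$, let $\eps\to0$, and set $t_0=\eta/|\nu|$. By \eqref{rho}, $m_j(t_0)|\nu|\ge c\eta/\log(1/\eta)$. Equations \eqref{E}, \eqref{lift} and \eqref{qQ} then give
\[
\operatorname{sgn}(\nu)\re E(t_0)\ge\frac{c\,\eta}{\log(1/\eta)}-C\eta^2>0 .
\]
By \eqref{balance}, $\operatorname{sgn}(\nu)e^{-2\nu t}\re E$ is nondecreasing. Also $|\dot P|\le2N|\nu|$. So on every bounded interval of values of $|\nu|t$ beyond $\eta$, the solution is bounded and $|E|$ is bounded away from zero, whereas $E=0$ on all breathers. We collect these conclusions.

\medskip\noindent
\textbf{Main result 2.} \textit{Consider the Cauchy problem \eqref{AL}, \eqref{cauchy} with linear loss or gain, and with $\im(\alpha_j\beta_j)\ne0$ for all $j\le M$. If $M>1$, assume \eqref{NR}. For small $\eta$, the gap condition and Main result~1 hold in the whole range \eqref{range}. Moreover:}

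\textit{(a) As $\eta\to0$, $q_j^m=Q_j^m(1+o(1))$ uniformly in $m$, where $Q_j^m$ is the elementary expression \eqref{Q}, \eqref{closed}. For $M=1$ the relative error is $O(\delta)$.}

\textit{(b) As $\eta\to0$ and $m|\nu|/\eps^2\to\infty$, modulo the wavelength $N/j$,}
\[
X_j^{m+1}-X_j^m\to0\quad\text{for gain},\qquad X_j^{m+1}-X_j^m\to\frac N{2j}\quad\text{for loss}.
\]

\textit{(c) As $\eta\to0$ and $m_j(t)\to\infty$, the number of AWs of mode $j$ is}
\[
m_j(t)\sim\frac{\sigma_jt}{\log\big[1/(\eps^2+|\nu|t)\big]} .
\]

\textit{(d) The time scale is optimal. Fix a small $\eta$ and any $A'>\eta$. For small $\eps$ and $\eta\le|\nu|t\le A'$, the distance of $u(t)$ from the breathers of all amplitudes and phases is bounded below independently of $\eps$ and $\nu$.}

\medskip
For $M=1$, $\nu=O(\eps^2)$ and a bounded number of appearances, we have $\delta=O(\eps)$. Since $K_1$ is Lipschitz, iterating \eqref{rec} and \eqref{Q} from the initial data then gives all times and positions with error $O(\eps)$. This is the recurrence proposed in \cite{CS2}, whose sequence $Q_m$ corresponds to $\gamma_1^2Q_1^m/\eps^2$.

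Formula \eqref{closed} can be compared by hand with the table in \cite{CS2}. There $N=7$, $a=1.1$, $\eps=10^{-4}$, $\nu=-10^{-8}$, $c_1=0.53-0.86i$ and $c_{-1}=-0.26+0.22i$. One finds $\alpha_1\beta_1\approx0.458+0.859i$ and $\gamma_1^2K_1(X_1^1)\approx0.663$. The first shift and recurrence time are then $2.011$ and $8.671$. The numerical values reported in \cite{CS2} are $2.010914$ and $8.671074$.

\subsection{Hamiltonian perturbations}

Main result~1 applies to the quintic term $f_n=-i|u_n|^4u_n$ studied in \cite{CS2}. It also applies to $f_n=i|u_n|^2(2u_n-u_{n+1}-u_{n-1})$, which deforms the AL lattice towards the nonintegrable discrete NLS equation.

Both satisfy $f(\bar u)=-\overline{f(u)}$. We also have $E(\bar u)=\overline{E(u)}$, and $e^{-2i\phi_j}\cN_j$ is conjugated by $t\to-t$. The real part of the integrand in \eqref{K} is therefore odd in $t$, and $K_j$ is purely imaginary for every mode. For $M=1$ and the quintic term this was observed in \cite{CS2}.

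Suppose that $\re(\alpha_j\beta_j)\ne0$, that $\nu=O(\eps^2)$, and that the ratios $\sigma_j/\sigma_k$, $j\neq k$, are irrational. Fix any number of cycles. As in \S3.1, for any $D$ these appearances are all $D$-isolated when $\eps$ is small. By induction and part (d) of Main result~1,
\[
\re q_j^m=\eps^2\re(\alpha_j\beta_j)/\gamma_j^2+o(\eps^2).
\]
So \eqref{gap} holds for these cycles with a suitable $c_*$, and the recurrence is proved for them. We do not prove the gap condition up to times of order $1/|\nu|$ for Hamiltonian perturbations; on that scale it remains a hypothesis. Our constants are also not uniform in $N$, so we make no claim about the continuous limit.

\section{Appendix}

We verify \eqref{breather} by reduction from the KP soliton tau function, the method used for rational AL solutions in \cite{OY}.

Let a subscript $\varpi$ on $\tau$ mean that each $e_l$ is multiplied by $(\zeta_l-\varpi)/(\bar\zeta_l-\varpi)$. For arbitrary $e_l$, the function $\tau$ in \eqref{breather} satisfies the Hirota--Miwa identity \cite{Miwa}
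\begin{equation}\label{HM}
(\varpi_2-\varpi_3)\tau_{\varpi_1}\tau_{\varpi_2\varpi_3}+(\varpi_3-\varpi_1)\tau_{\varpi_2}\tau_{\varpi_3\varpi_1}+(\varpi_1-\varpi_2)\tau_{\varpi_3}\tau_{\varpi_1\varpi_2}=0 .
\end{equation}
From \eqref{par} we have $\lambda_j^{\pm1}=r\cos\mu_j\pm a\sin\phi_j$. It follows that
\[
r(\zeta_l+\bar\zeta_l)=1+|\zeta_l|^2,\qquad \frac{r\zeta_l-1}{r\bar\zeta_l-1}=b_l^{-1}.
\]
So the subscript $0$ shifts $n$ by one, the subscript $1/r$ divides each $e_l$ by $b_l$, and the subscript $r$ does both.

Write $\cB_n=a\chi_n/\psi_n$, with $\psi_n=\tau(\{e_l\})$ and $\chi_n=\tau(\{b_le_l\})$. The symmetry $l\to-l$ shows that $\psi_n$ is real and that $\bar\chi_n=\tau(\{e_l/b_l\})$. Identity \eqref{HM} at $(0,1/r,r)$ becomes
\begin{equation}\label{bil1}
\psi_n^2+a^2|\chi_n|^2=r^2\psi_{n+1}\psi_{n-1}.
\end{equation}
Differentiating \eqref{HM} in $\varpi_3$ at $(0,1/r,0)$ gives
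\[
\psi_n\,\partial\chi_n-\chi_n\,\partial\psi_n=r(\chi_{n+1}\psi_{n-1}-\chi_n\psi_n),
\]
where the derivation $\partial$ acts by $\partial e_l=(\bar\zeta_l^{-1}-\zeta_l^{-1})e_l$. The symmetry $\zeta_l\to1/\zeta_l$, $n\to-n$ gives the same relation with $n+1$ and $n-1$ exchanged, for the derivation $\partial'e_l=(\bar\zeta_l-\zeta_l)e_l$.

Since $ir(\partial+\partial')e_{\pm j}=\sigma_je_{\pm j}$, the sum of the two relations reads
\[
i(\psi_n\dot\chi_n-\chi_n\dot\psi_n)+r^2(\chi_{n+1}\psi_{n-1}+\chi_{n-1}\psi_{n+1}-2\chi_n\psi_n)=0 .
\]
Together with \eqref{bil1}, this is the AL equation for $ae^{2ia^2t}\chi_n/\psi_n$.

It remains to find the limit of the breather when one mode has passed. Put
\[
A_{lm}=\Big|\frac{\zeta_l-\zeta_m}{\zeta_l-\bar\zeta_m}\Big|^2,\qquad
\begin{aligned}
U&=a^2\cos\mu_j\cos\mu_k,\\ V&=a^2\sin\phi_j\sin\phi_k,\\ Z&=\sin\mu_j\sin\mu_k .
\end{aligned}
\]
Then
\[
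A_{jk}=A_{-j,-k}=\frac{U-V-Z}{U-V+Z},\qquad A_{-j,k}=A_{j,-k}=\frac{U+V+Z}{U+V-Z}.
\]
The identity $a^2\cos^2\mu_j=a^2\sin^2\phi_j+\sin^2\mu_j$ gives
\[
U^2-(V\pm Z)^2=a^4r^{-2}\sin^2(\phi_j\mp\phi_k).
\]
Hence $A_{j,-j}=G_j^{-2}$, which yields \eqref{narita}, and $A_{jk}A_{-j,k}=B_{jk}$ for $k\ne j$. As $\xi_j\to\infty$, the terms of $\tau$ containing both $e_j$ and $e_{-j}$ dominate. For small $\xi_k$, $k\ne j$, we conclude that
\begin{equation}\label{limit}
\lim_{\xi_j\to\infty}\cB(\xi)=e^{4i\phi_j}\cB(\xi'),\qquad \xi_j'=0,\quad \xi_k'=B_{jk}\xi_k .
\end{equation}

\end{document}
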